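\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\oL}{\overline{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dint}{\,\mathrm{d}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\bd}{bd}

\title{\bfseries A Self-Dual Isoperimetric Inequality and the\\ Curvature Entropy Conjecture on the Sphere}
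\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We prove a sharp spherical counterpart of the centro-affine isoperimetric inequality. It bounds the $L_d$-floating area of an arbitrary convex body in $\S^d$ by the volumes of the body and of its dual. This is the case $p=d$ of a strong isoperimetric inequality proposed by Besau and Werner, which we show to be false for $0<p<1$ and for $p>d^2$. A sharp inequality for the spherical curvature entropy follows in all dimensions.

We then disprove, in every dimension $d\geq4$ and for every volume, their conjecture that geodesic balls minimize the curvature entropy at given volume. More generally, the entropy is bounded below at given quermassintegral of degree $k$ if and only if $2k\leq d+3$. In this range geodesic balls are optimal up to an additive constant, and small geodesic balls are the unique minimizers. In particular, for small volumes the conjecture is true precisely when $d\leq3$.
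\end{abstract}

\tableofcontents

\section{Introduction and main results}

Among Lutwak's $L_p$-affine surface areas \cite{Lut} of convex bodies in $\R^d$, the one with $p=d$ is distinguished by its invariance under polarity. Its isoperimetric inequality comes from the \emph{Blaschke--Santal\'o inequality}
\begin{equation}\label{eq:BS}
 \vol_d(D)\vol_d(D^\circ)\leq\kappa_d^2,
\end{equation}
which holds for convex bodies $D\subset\R^d$ with centroid at the origin, see \cite[Sec.~10.5]{Sch}. Here $D^\circ$ is the polar body and $\kappa_d$ is the volume of the unit ball. The same inequality implies that balls minimize Chow's Gaussian entropy \cite{Chow} at given volume, see Guan \& Ni \cite{GN}.

On the unit sphere $\S^d$ the role of the polar body is taken by the dual body $K^*$. Gao, Hug \& Schneider \cite{GHS} showed that $\vol^s_d(K^*)\leq\vol_d^s(C_K^*)$, where $C_K$ is a geodesic ball with the volume of $K$. The inequalities between any two spherical quermassintegrals were recently completed by Luo, Wei \& Zhou \cite{LWZ}. Spherical versions of affine surface area and of entropy were introduced by Besau \& Werner \cite{BW16,BW24}. This paper concerns two isoperimetric problems posed in \cite{BW24}.

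Throughout, $d\geq2$, and a \emph{convex body} in $\S^d$ is a compact convex set with non-empty interior that lies in an open half-sphere. We assume neither smoothness nor symmetry.

\subsection{A self-dual isoperimetric inequality for the floating area}

Let $P^s(K)$ be the perimeter of $K$ and let $H^s_{d-1}(K,\cdot)$ be its generalized Gauss--Kronecker curvature. For $p>0$ the \emph{$L_p$-floating area} is
\[
 \Omega_p^s(K)=\int_{\bd K}H_{d-1}^s(K,\bx)^{\frac p{d+p}}\,\vol^s_{\bd K}(\mathrm d\bx).
\]
It satisfies $\Omega_p^s(K^*)=\Omega^s_{d^2/p}(K)$. Besau \& Werner proved that $\Omega_p^s(K)\leq\Omega_p^s(C_K)$ for $p\geq1$ and $d\geq3$ under smoothness and containment conditions. In \cite[Sec.~6]{BW24} they proposed the stronger inequality
\begin{equation}\label{eq:strong}
 \Omega_p^s(K)\overset{?}{\leq}P^s(C_K)^{\frac d{d+p}}\,P^s(C_{K^*})^{\frac p{d+p}},
\end{equation}
and asked whether it holds for all $p$ above some critical value. The right-hand side becomes $\Omega_p^s(C_K)$ if $C_{K^*}$ is replaced by the larger ball $C_K^*$. We show that no such critical value exists, and that the inequality is true at the self-dual exponent.

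\begin{theorem}[Self-Dual Isoperimetric Inequality]\label{thm:selfdual}
Every convex body $K\subset\S^d$ satisfies
\[
 \Omega_d^s(K)^2\leq P^s(C_K)\,P^s(C_{K^*}),
\]
with equality if and only if $K$ is a geodesic ball. For $0<p<1$ and for $p>d^2$ there are smooth convex bodies that violate \eqref{eq:strong}.
\end{theorem}

\subsection{Curvature entropy at given quermassintegral}

The \emph{spherical curvature entropy} and the \emph{entropy power} of $K$ are
\[
 E^s(K)=-\frac1{P^s(K^*)}\int_{\bd K^*}\log H^s_{d-1}(K^*,\bx)\,\vol^s_{\bd K^*}(\mathrm d\bx)\in(-\infty,+\infty],
 \qquad \cE^s(K)=e^{-E^s(K)},
\]
see \cite[Sec.~8]{BW24}. A geodesic ball $C(\alpha)$ of radius $\alpha$ has $\cE^s(C(\alpha))=(\tan\alpha)^{d-1}$. The \emph{curvature entropy conjecture} of Besau \& Werner states that
\begin{equation}\label{eq:conj}
 E^s(K)\overset{?}{\geq}E^s(C_K)
\end{equation}
for all $d\geq2$. They obtained it for smooth symmetric bodies in $\S^2$ from a theorem of Basit, Hoehner, L\'angi \& Ledford \cite{BHLL}. Theorem~\ref{thm:selfdual} gives a sharp inequality that is valid in all dimensions.

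\begin{corollary}[Sharp Entropy Inequality]\label{cor:entropy}
Every convex body $K\subset\S^d$ satisfies
\[
 \cE^s(K)\leq\frac{P^s(C_K)\,P^s(C_{K^*})}{P^s(K^*)^2},
\]
with equality if and only if $K$ is a geodesic ball.
\end{corollary}

This contains the information inequality and the dual entropy inequality of \cite{BW24}, as well as \eqref{eq:conj} for $d=2$, see Remark~\ref{rem:consequences}.

In higher dimensions the conjecture meets an obstruction, which is easiest to locate if all quermassintegrals are considered together. For $1\leq k\leq d$, let $2U_k(K)$ be the probability that $K$ meets a uniformly distributed great subsphere of dimension $d-k$. Thus $U_d$ is proportional to the volume and $U_{d-1}$ to the perimeter. Define $\alpha_k(K)\in(0,\frac\pi2)$ by $U_k(K)=U_k(C(\alpha_k(K)))$, so that $C_K=C(\alpha_d(K))$.

\begin{theorem}[Entropy Threshold]\label{thm:threshold}
There are constants $c_d,\delta_d>0$ such that the following holds for $1\leq k\leq d$.
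\begin{enumerate}
\item[(i)] Let $2k\leq d+3$. Then every convex body $K\subset\S^d$ satisfies
\[
 E^s(K)\geq E^s\bigl(C(\alpha_k(K))\bigr)-c_d.
\]
\item[(ii)] Let $2k\leq d+3$ and $\alpha_k(K)\leq\delta_d$. Then
\[
 E^s(K)\geq E^s\bigl(C(\alpha_k(K))\bigr),
\]
with equality if and only if $K$ is a geodesic ball.
\item[(iii)] Let $2k>d+3$, $\alpha\in(0,\frac\pi2)$ and $\tau>0$. Then there is a centrally symmetric convex body $K\subset\S^d$, bounded by a quadric, such that
\[
 \alpha_k(K)=\alpha\qquad\text{and}\qquad 0<H^s_{d-1}(K,\cdot)\leq\tau\quad\text{on all of }\bd K.
\]
In particular $E^s(K)\leq\log\tau$.
\end{enumerate}
\end{theorem}

For $k=d$, part (iii) shows that \eqref{eq:conj} is false for all $d\geq4$: the infimum of $E^s$ at any given volume is $-\infty$. Part (ii) shows that \eqref{eq:conj} is true on $\S^3$ for small volumes. If the perimeter is prescribed instead, the transition occurs between $d=5$ and $d=6$.

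Two cases of the problems above are not settled here. On $\S^3$, for volume radius above $\delta_3$, we obtain \eqref{eq:conj} only up to the constant $c_3$; moreover, $\delta_3$ comes from a compactness argument and is not explicit. We also do not decide \eqref{eq:strong} for $p\in[1,d^2]\setminus\{d\}$.

\medskip\noindent
\textbf{Organization of the paper.} Section~2 collects the facts we quote and derives four integral estimates in the projective model. In Section~3 these are combined to prove Theorem~\ref{thm:selfdual} and Corollary~\ref{cor:entropy}. Sections~4, 5 and 6 contain the proofs of parts (i), (ii) and (iii) of Theorem~\ref{thm:threshold}. In Section~7 we show that the same threshold governs a sharp Euclidean inequality.

\section{Spherical convex bodies in the projective model}

We write $\omega_{d-1}=d\kappa_d$ for the area of $\S^{d-1}$ and $\sigma$ for its uniform probability measure. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ indicate inequalities up to positive factors that depend only on $d$.

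The dual of $L\subset\S^d$ is $L^*=\{\by\in\S^d:\bx\cdot\by\geq0\text{ for all }\bx\in L\}$. We have $P^s(L)=2\omega_{d-1}U_{d-1}(L)$ and $U_j(L)+U_{d+1-j}(L^*)=\frac12$, see \cite[Sec.~6.5]{SW}. Hence
\begin{equation}\label{eq:duality}
 \alpha_j(L)+\alpha_{d+1-j}(L^*)=\frac\pi2 .
\end{equation}
We shall also use the quermassintegral inequalities
\begin{equation}\label{eq:AF}
 \alpha_d(K)\leq\alpha_k(K),\qquad 1\leq k\leq d.
\end{equation}
For smooth bodies see \cite{CGLS,CS} or \cite[Thm.~1.1]{LWZ}. They extend to all convex bodies by continuity.

By \cite{GHS}, see also \cite[Sec.~2]{BW24}, each convex body $L$ has a \emph{GHS-center}. This is a point $\bo$, interior to both $L$ and $L^*$, for which the image $\oL$ of $L$ under the gnomonic projection $g_\bo(\bx)=\bx/(\bx\cdot\bo)-\bo$ has its centroid at the origin of $\bo^\perp\cong\R^d$. Moreover $g_\bo(L^*)=-\oL^\circ$. We always use this model of $L$. The spherical radial functions $\rho_L,\rho_{L^*}:\S^{d-1}\to(0,\frac\pi2)$ about $\bo$ satisfy
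\begin{equation}\label{eq:radial}
 \cot\rho_L(\bu)=h_{\oL^\circ}(\bu),\qquad \cot\rho_{L^*}(-\bu)=h_{\oL}(\bu),
\end{equation}
where $h_D$ is the support function of $D$.

Let $\bx\in\bd L$ and $\bz=g_\bo(\bx)$. Let $\bn(\bz)$ be the outer unit normal of $\oL$, and put $h=\bz\cdot\bn(\bz)$. We abbreviate $H=H^s_{d-1}(L,\bx)$ and $\mu=\vol^s_{\bd L}/\omega_{d-1}$. If $H^e$ and $\mathrm dS$ are the Gauss--Kronecker curvature and the area element of $\bd\oL$, then almost everywhere
\begin{equation}\label{eq:chart}
 \mathrm d\mu=\frac{(1+h^2)^{1/2}}{(1+\|\bz\|^2)^{d/2}}\,\frac{\mathrm dS}{\omega_{d-1}},
 \qquad
 H=H^e\left(\frac{1+\|\bz\|^2}{1+h^2}\right)^{\frac{d+1}2}\geq H^e,
\end{equation}
see \cite{BW18} and \cite[Sec.~9.1]{BW24}. We define two positive functions on $\bd L$ by
\[
 \xi=\frac1{\sqrt{1+\|\bz\|^2}},\qquad \eta=\frac h{\sqrt{1+h^2}}.
\]
They are the scalar products of $\bo$ with $\bx$ and with the inner unit normal of $L$ at $\bx$, so duality interchanges them.

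\begin{lemma}[Four Integrals]\label{lem:four}
For every convex body $L\subset\S^d$,
\begin{align*}
 I_1&:=\int\eta\,\xi^{-d}\dint\mu=\frac{\vol_d(\oL)}{\kappa_d},&
 I_2&:=\int H\xi\,\eta^{-d}\dint\mu\leq\frac{\vol_d(\oL^\circ)}{\kappa_d},\\
 I_3&:=\int\eta\dint\mu\leq(\sin\alpha_d(L))^d,&
 I_4&:=\int H\xi\dint\mu\leq(\sin\alpha_d(L^*))^d.
\end{align*}
Equality in the bound for $I_3$ implies that $L$ is a geodesic ball.
\end{lemma}

\begin{proof}
By \eqref{eq:chart} we have $\eta\dint\mu=\xi^dh\dint S/\omega_{d-1}$. Radial projection maps $h\dint S/\omega_{d-1}$ to $(\tan\rho_L)^d\dint\sigma$, and $\xi=\cos\rho_L$. This gives the value of $I_1$, and
\[
 I_3=\int(\sin\rho_L)^d\dint\sigma .
\]
Put $J(r)=\int_0^r(\sin t)^{d-1}\dint t$, so that $\int J(\rho_L)\dint\sigma=J(\alpha_d(L))$. The derivative of $(\sin r)^d$ with respect to $J(r)$ is $d\cos r$. Hence $(\sin r)^d$ is a strictly concave function of $J(r)$, and Jensen's inequality gives the bound for $I_3$ together with its equality case.

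Next, \eqref{eq:chart} yields $H\xi\dint\mu=(1+h^2)^{-d/2}H^e\dint S/\omega_{d-1}$. For every Borel function $f\geq0$,
\[
 \frac1{\omega_{d-1}}\int_{\bd\oL}f(\bn(\bz))\,H^e\dint S\leq\int f\dint\sigma,
\]
see \cite[Sec.~2]{Hug}. Therefore $I_2\leq\int h_{\oL}^{-d}\dint\sigma=\vol_d(\oL^\circ)/\kappa_d$. Likewise, by \eqref{eq:radial},
\[
 I_4\leq\int(1+h_{\oL}^2)^{-d/2}\dint\sigma=\int(\sin\rho_{L^*})^d\dint\sigma,
\]
and Jensen's inequality applies as before.
\end{proof}

We also need the order of magnitude of the quermassintegrals. Let $\gamma_F$ be the probability measure on a $j$-dimensional subspace $F\subset\R^d$ with density proportional to $(1+\|\by\|^2)^{-(j+1)/2}$. It is the gnomonic image of the uniform distribution on lines in $F\oplus\R\bo$. A uniform great $(d-j)$-sphere appears in the projective model as a flat $F^\perp+\by$, where $F$ is uniform and, given $F$, the point $\by$ has law $\gamma_F$. Thus
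\begin{equation}\label{eq:Kubota}
 2U_j(L)=\int_{G(d,j)}\gamma_F(\oL|F)\dint F,
\end{equation}
where $\oL|F$ is the orthogonal projection and $\mathrm dF$ is the invariant probability measure.

Since $\oL$ is centered, we have $-\oL\subset d\oL$. John's theorem, applied to $\oL\cap(-\oL)$, provides a centered ellipsoid $Q$ with $Q\subset\oL\subset d^{3/2}Q$. We fix any ellipsoid with this property, denote its semi-axes by $a_1\geq\dots\geq a_d$, and set
\[
 m_i=\min\{a_i,1\},\qquad M_i=\max\{a_i,1\}.
\]

\begin{lemma}[Size of the Quermassintegrals]\label{lem:size}
Let $1\leq j\leq d$ and $k=d+1-j$. Then
\[
 U_j(L)\asymp(\sin\alpha_j(L))^j\asymp m_1\cdots m_j,
 \qquad
 U_k(L^*)\asymp(\sin\alpha_k(L^*))^k\asymp\frac1{M_j\cdots M_d}.
\]
\end{lemma}

\begin{proof}
Since $\gamma_F(\lambda A)\leq\lambda^j\gamma_F(A)$ for $\lambda\geq1$, we may replace $\oL$ by $Q$ in \eqref{eq:Kubota} at the cost of a constant factor. The ellipsoid $Q$ contains a $j$-dimensional ellipsoid with semi-axes $m_1,\dots,m_j$. The latter lies in the unit ball, where the density of $\gamma_F$ is bounded below. Hence $U_j(L)\gtrsim m_1\cdots m_j$.

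Conversely, the semi-axes $b_1\geq\dots\geq b_j$ of $Q|F$ satisfy $b_i\leq a_i$. Enclose $Q|F$ in the box with these half-sides. The density of $\gamma_F$ is $\lesssim(1+\|\by'\|^2)^{-(j+1)/2}$, where $\by'$ consists of the coordinates with $b_i>1$, and this bound is integrable in $\by'$. Thus $\gamma_F(Q|F)\lesssim\prod_i\min\{b_i,1\}\leq m_1\cdots m_j$.

Applied to a geodesic ball, this estimate gives $U_j(C(\alpha))\asymp(\sin\alpha)^j$, which completes the first statement. The second follows in the same way from $d^{-3/2}Q^\circ\subset g_\bo(L^*)\subset Q^\circ$.
\end{proof}

\section{The self-dual isoperimetric inequality}

The use of \eqref{eq:BS} and Jensen's inequality in a centered projective model goes back to \cite{GHS}, and it was combined with H\"older's inequality in \cite{BW24}. Here we choose a factorization that treats a body and its dual symmetrically.

\begin{proof}[Proof of Theorem~\ref{thm:selfdual}]
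We call the body $L$ to match the notation of Section~2. Almost everywhere on $\bd L$,
\[
 H^d=(\eta\,\xi^{-d})\cdot(H\xi\,\eta^{-d})\cdot\eta^{d-1}\cdot(H\xi)^{d-1}.
\]
Counted with multiplicity, there are $2d$ factors on the right. H\"older's inequality, Lemma~\ref{lem:four} and \eqref{eq:BS} give
\[
 \left(\int H^{1/2}\dint\mu\right)^{2d}\leq I_1I_2\,(I_3I_4)^{d-1}\leq\bigl(\sin\alpha_d(L)\,\sin\alpha_d(L^*)\bigr)^{d(d-1)}.
\]
Since $P^s(C(\alpha))=\omega_{d-1}(\sin\alpha)^{d-1}$, this is the asserted inequality. If equality holds, then it holds in the bound for $I_3$, so $L$ is a geodesic ball. Conversely, $\Omega_d^s(C(\alpha))=\omega_{d-1}(\sin\alpha\cos\alpha)^{(d-1)/2}$, so geodesic balls give equality.

For the second statement, recall that a centered ellipsoid with semi-axes $a_1\geq\dots\geq a_d$ has $H^e=h^{d+1}/(a_1\cdots a_d)^2$ and $h\geq a_d$. If $\oL$ is such an ellipsoid, then \eqref{eq:chart} gives
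\begin{equation}\label{eq:ellipsoid}
 H\geq\frac{a_d^{d+1}}{(a_1\cdots a_d)^2}\qquad\text{on }\bd L.
\end{equation}
Take the semi-axes $1,\dots,1,\eps$. Then $H\geq\eps^{d-1}$, and Lemma~\ref{lem:size} gives $P^s(L)\asymp1$ and $\sin\alpha_d(L)\asymp\eps^{1/d}$. Therefore
\[
 \Omega_p^s(L)\gtrsim\eps^{\frac{(d-1)p}{d+p}},\qquad
 P^s(C_L)^{\frac d{d+p}}P^s(C_{L^*})^{\frac p{d+p}}\lesssim\eps^{\frac{d-1}{d+p}}.
\]
For $0<p<1$ and small $\eps$ this violates \eqref{eq:strong}. Both sides of \eqref{eq:strong} are unchanged when $(L,p)$ is replaced by $(L^*,d^2/p)$, which settles the case $p>d^2$.
\end{proof}

\begin{remark}[Dependence on the exponent]
It is asserted in \cite[Sec.~6]{BW24} that \eqref{eq:strong} passes from one exponent to all larger ones. The calculation there yields a bound with $C_K^*$ in place of $C_{K^*}$. By Theorem~\ref{thm:selfdual}, the implication is false for \eqref{eq:strong} itself.
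\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:entropy}]
By Jensen's inequality, $\cE^s(K)^{1/2}\leq\Omega_d^s(K^*)/P^s(K^*)$, with equality for geodesic balls. Apply Theorem~\ref{thm:selfdual} to $K^*$.
\end{proof}

\begin{remark}[Relation to earlier entropy inequalities]\label{rem:consequences}
The isoperimetric inequality $P^s(C_{K^*})\leq P^s(K^*)$ and Corollary~\ref{cor:entropy} give
\[
 \cE^s(K)\leq\frac{P^s(C_K)}{P^s(K^*)}.
\]
This improves the information inequality $\cE^s(K)\leq P^s(K)/P^s(K^*)$. Applied to $K^*$, it yields $\cE^s(K^*)\leq P^s(C_{K^*})/P^s(C_K)\leq\cE^s(C_K^*)$, which is the dual entropy inequality without a smoothness assumption. For $d=2$ we have $P^s(K^*)=P^s(C_K^*)$ by \eqref{eq:duality}, and we obtain \eqref{eq:conj}.
\end{remark}

\section{A lower bound for the curvature entropy}

From now on $L=K^*$ and $j=d+1-k$. The condition $2k\leq d+3$ then reads $2j\geq d-1$. We put
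\[
 P=\mu(\bd L),\qquad G(f)=\exp\left(\frac1P\int\log f\dint\mu\right),
\]
so that $\cE^s(K)=G(H)$. The geometric mean $G$ is multiplicative and is at most the arithmetic mean. Since $\xi$ and $\eta$ are bounded and bounded away from zero, the estimates for $I_2$ and $I_4$ give
\begin{equation}\label{eq:two}
 \cE^s(K)\leq\frac{\vol_d(\oL^\circ)}{\kappa_d}\,\frac{G(\eta)^d}{P\,G(\xi)}
 \qquad\text{and}\qquad
 \cE^s(K)\leq\frac{(\sin\alpha_d(K))^d}{P\,G(\xi)}.
\end{equation}
The second inequality is a spherical form of an estimate of Guan \& Ni \cite{GN}. Both require a lower bound for $G(\xi)$. The following one does not deteriorate when $L$ stretches towards a pair of antipodal points.

\begin{lemma}\label{lem:xi}
We have $G(\xi)\gtrsim1/M_d$.
\end{lemma}

\begin{proof}
Use coordinates in $\R^{d+1}$ along the axes of $Q$ and along $\bo$, so that $\xi=x_{d+1}$. For $0<t\leq1$ let $\Sigma_t=\{\bx\in\bd L:\xi\leq t\}$. The cone $\{s\bx:0\leq s\leq1,\ \bx\in\Sigma_t\}$ has $d$-dimensional measure $\kappa_d\,\mu(\Sigma_t)$. It lies in the box
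\[
 R_t=\bigl\{\bx:\ |x_i|\leq\min\{d^{3/2}a_it,1\}\ \text{for }1\leq i\leq d,\ \ 0\leq x_{d+1}\leq t\bigr\},
\]
and on the boundary of the intersection of $R_t$ with the convex cone spanned by $L$. By the monotonicity of surface area on convex sets, its measure is at most the surface area of $R_t$.

For $i\leq d$ the $i$th side of $R_t$ is $\lesssim m_i$. The $d$th side is also $\lesssim a_dt$, and the last side is $t$. So the facets orthogonal to $\bo$ have area $\lesssim a_dt\,m_1\cdots m_{d-1}$, and all other facets have area $\lesssim t\,m_1\cdots m_{d-1}$. As $P\asymp m_1\cdots m_{d-1}$ by Lemma~\ref{lem:size}, there is $c=c(d)\geq1$ with $\mu(\Sigma_t)\leq cM_d\,t\,P$. Hence
\[
 -\log G(\xi)=\int_0^\infty\frac{\mu(\Sigma_{e^{-s}})}P\dint s\leq\int_0^\infty\min\{1,cM_de^{-s}\}\dint s=1+\log(cM_d).\qedhere
\]
\end{proof}

The next proposition implies Theorem~\ref{thm:threshold}\,(i), because $M_d\leq M_1$. The additional factor will provide compactness in Section~5.

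\begin{proposition}\label{prop:bound}
If $2k\leq d+3$, then every convex body $K\subset\S^d$ satisfies
\[
 \cE^s(K)\lesssim\left(\frac{M_d}{M_1}\right)^{1/d}(\tan\alpha_k(K))^{d-1}.
\]
\end{proposition}

\begin{proof}
Lemmas~\ref{lem:four} and \ref{lem:size} give $G(\eta)\leq I_3/P\lesssim m_d$. Also $\vol_d(\oL^\circ)\lesssim\prod_ia_i^{-1}$ and $a_i=m_iM_i$. The first inequality in \eqref{eq:two} and Lemma~\ref{lem:xi} therefore yield
\[
 \cE^s(K)\lesssim\frac{m_d^{d-1}}{(m_1\cdots m_{d-1})^2}\cdot\frac1{M_1\cdots M_{d-1}}.
\]
By \eqref{eq:duality} and Lemma~\ref{lem:size},
\[
 \cot\alpha_k(K)=\frac{\sin\alpha_j(L)}{\sin\alpha_k(L^*)}\asymp(m_1\cdots m_j)^{1/j}(M_j\cdots M_d)^{1/k}.
\]
Thus $\cE^s(K)(\cot\alpha_k(K))^{d-1}\lesssim AB$, where
\[
 A=\frac{m_d^{d-1}(m_1\cdots m_j)^{\frac{d-1}j}}{(m_1\cdots m_{d-1})^2},
 \qquad
 B=\frac{(M_j\cdots M_d)^{\frac{d-1}k}}{M_1\cdots M_{d-1}}.
\]
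The monomial $A$ has total degree zero. Since $2j\geq d-1$, the exponents of $m_1,\dots,m_{d-1}$ in $A$ are non-positive. Replacing these variables by the smallest one, $m_d$, shows that $A\leq1$.

The numbers $M_j,\dots,M_d$ are the $k$ smallest of the $M_i$, so their geometric mean is at most that of all the $M_i$. Consequently
\[
 B\leq\frac{(M_1\cdots M_d)^{\frac{d-1}d}}{M_1\cdots M_{d-1}}=\prod_{i=1}^{d-1}\left(\frac{M_d}{M_i}\right)^{1/d}\leq\left(\frac{M_d}{M_1}\right)^{1/d}.\qedhere
\]
\end{proof}

\section{The sharp inequality for small quermassintegrals}

A body with small $\alpha_k$ need not have small diameter. We first show that a body which competes with a small ball must be small and almost round. We then use an expansion for nearly spherical sets, in the manner of Fuglede \cite{Fug}. By \eqref{eq:two}, this expansion involves first derivatives only.

\begin{proof}[Proof of Theorem~\ref{thm:threshold}\,(ii)]
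Geodesic balls give equality. If the statement is false, there is a sequence of convex bodies $K$, none of them a geodesic ball, with
\begin{equation}\label{eq:assume}
 \alpha_k(K)\to0\qquad\text{and}\qquad\cE^s(K)\geq(\tan\alpha_k(K))^{d-1}.
\end{equation}
We suppress the index of the sequence and write $\alpha=\alpha_d(K)$. By \eqref{eq:AF}, \eqref{eq:assume} and the second inequality in \eqref{eq:two},
\begin{equation}\label{eq:star}
 P\,G(\xi)\leq\sin\alpha\,(\cos\alpha)^{d-1}.
\end{equation}

\emph{Step 1: compactness.}
Proposition~\ref{prop:bound} and \eqref{eq:assume} give $M_1\lesssim M_d$. Since $\alpha_k(K)\to0$, Lemma~\ref{lem:size} gives $M_1\to\infty$. Hence $a_1\asymp a_d\to\infty$. Regard $\xi=\cos\rho_L$ as a function on $\S^{d-1}$ and write
\[
 \xi=\eps e^{u},\qquad\text{where $\eps>0$ is constant and }\int u\dint\sigma=0.
\]
By \eqref{eq:radial}, $\xi=h_{\oL^\circ}/(1+h_{\oL^\circ}^2)^{1/2}$. It follows that $\eps\to0$, that the bodies $\eps^{-1}\oL^\circ$ lie between two fixed centered balls, and that the functions $u$ are uniformly bounded and uniformly Lipschitz. Passing to a subsequence, we may assume that $\eps^{-1}\oL^\circ$ converges to a convex body $D$. Then $u\to\log h_D$ uniformly, and $\int\log h_D\dint\sigma=0$.

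\emph{Step 2: the limit is the unit ball.}
The area element of the radial graph $\bd L$ is
\begin{equation}\label{eq:area}
 \mathrm d\mu=(1-\xi^2)^{\frac{d-1}2}\left(1+\frac{\|\nabla\xi\|^2}{(1-\xi^2)^2}\right)^{1/2}\mathrm d\sigma.
\end{equation}
This density tends to $1$ uniformly, so $P\,G(\xi)/\eps\to1$. Since $g_\bo(K)=-\oL^\circ$ shrinks to the origin, we also have $(\alpha/\eps)^d\to\vol_d(D)/\kappa_d$. Thus \eqref{eq:star} implies $\vol_d(D)\geq\kappa_d$. Inequality \eqref{eq:BS} passes to the limit and gives
\[
 \int h_D^{-d}\dint\sigma=\frac{\vol_d(D^\circ)}{\kappa_d}\leq1=\exp\int\log(h_D^{-d})\dint\sigma.
\]
By the equality case of Jensen's inequality, $h_D\equiv1$. Hence $u\to0$ uniformly.

\emph{Step 3: a spectral gap.}
Let $N=\int\|\nabla u\|^2\dint\sigma$. Then $N>0$, because $K$ is not a geodesic ball. The centering of $\oL$ means that $\int(\tan\rho_L(\bu))^{d+1}\,\bu\dint\sigma(\bu)=0$. We have
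\[
 (\tan\rho_L)^{d+1}=\left(\frac{1-\eps^2}{\eps^2}\right)^{\frac{d+1}2}\left(1-\frac{d+1}{1-\eps^2}\,u+O(u^2)\right).
\]
So the projection of $u$ onto the spherical harmonics of degree one has $L^2$-norm $O(\int u^2\dint\sigma)$. The function $u$ has mean zero, and the next eigenvalue of $-\Delta$ on $\S^{d-1}$ is $2d$. Therefore
\begin{equation}\label{eq:gap}
 2\int u^2\dint\sigma\leq\left(\frac1d+o(1)\right)N.
\end{equation}

\emph{Step 4: expansion.}
Write \eqref{eq:area} as $\mathrm d\mu=(1-\eps^2)^{(d-1)/2}\,w\dint\sigma$. Since $u\to0$ uniformly and $\nabla u$ is bounded, we have, with a uniform error term,
\[
 w=1-\frac{(d-1)\eps^2}{1-\eps^2}\,u+\eps^2\left(\frac12\|\nabla u\|^2-(d-1)u^2\right)+o(\eps^2)\bigl(u^2+\|\nabla u\|^2\bigr).
\]
Using $\int u\dint\sigma=0$ and \eqref{eq:gap}, we get $\int uw\dint\sigma=O(\eps^2N)$. Hence
\begin{equation}\label{eq:G}
 G(\xi)^2=\eps^2\bigl(1+o(1)N\bigr).
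\end{equation}
Let $\beta=\alpha_2(K)$. By \eqref{eq:duality}, $P=(\cos\beta)^{d-1}$. Integrating $w$ and using \eqref{eq:gap} again, we find
\begin{align*}
 (\sin\beta)^2=1-(1-\eps^2)\left(\int w\dint\sigma\right)^{\frac2{d-1}}
 &=\eps^2\left(1-\frac N{d-1}+2\int u^2\dint\sigma+o(1)N\right)\\
 &\leq\eps^2\left(1-\frac{N}{d(d-1)}+o(1)N\right).
\end{align*}
Comparison with \eqref{eq:G} shows that eventually $\sin\beta<G(\xi)$. Moreover $\beta\to0$, and $\alpha\leq\beta$ by \eqref{eq:AF}. The function $t\mapsto\sin t\,(\cos t)^{d-1}$ is increasing near zero, so eventually
\[
 P\,G(\xi)>\sin\beta\,(\cos\beta)^{d-1}\geq\sin\alpha\,(\cos\alpha)^{d-1}.
\]
This contradicts \eqref{eq:star}.
\end{proof}

\section{Counterexamples to the curvature entropy conjecture}

We let the dual body collapse onto a $j$-dimensional disc. This keeps $U_j(L)$ positive, and for $2j<d-1$ it makes the curvature large at every boundary point.

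\begin{proof}[Proof of Theorem~\ref{thm:threshold}\,(iii)]
Here $1\leq j<\frac{d-1}2$. For $a>0$ and $\eps\geq0$, let $L_{a,\eps}\subset\S^d$ be the convex set whose projective model is the centered ellipsoid with $j$ semi-axes equal to $a$ and $d-j$ semi-axes equal to $\eps$.

By \eqref{eq:Kubota}, $U_j(L_{a,\eps})$ is continuous in $(a,\eps)$. The projection of a $j$-dimensional disc onto almost every $F\in G(d,j)$ is $j$-dimensional. Hence $U_j(L_{a,0})$ tends to $0$ as $a\to0$ and to $\frac12$ as $a\to\infty$. Let $v=U_j(C(\frac\pi2-\alpha))\in(0,\frac12)$, and choose $0<a_-<a_+$ with
\[
 U_j(L_{a_-,0})<v<U_j(L_{a_+,0}).
\]
For all sufficiently small $\eps\in(0,a_-)$ there is then $a\in[a_-,a_+]$ with $U_j(L_{a,\eps})=v$. Put $K=L_{a,\eps}^*$. The projective model of $K$ is again a centered ellipsoid, and $\alpha_k(K)=\alpha$ by \eqref{eq:duality}.

By \eqref{eq:ellipsoid}, at every boundary point of $L_{a,\eps}$,
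\[
 H^s_{d-1}(L_{a,\eps},\cdot)\geq\frac{\eps^{d+1}}{a^{2j}\eps^{2(d-j)}}\geq a_+^{-2j}\,\eps^{-(d-1-2j)}.
\]
The curvatures of a smooth, positively curved body and of its dual at corresponding points are reciprocal, see \cite[Sec.~6]{BW24}. Consequently
\[
 0<H^s_{d-1}(K,\cdot)\leq a_+^{2j}\,\eps^{d-1-2j}
 \qquad\text{and}\qquad
 E^s(K)\leq\log\bigl(a_+^{2j}\,\eps^{d-1-2j}\bigr).
\]
Since $d-1-2j>0$, it remains to choose $\eps$ small.
\end{proof}

\begin{remark}[Relation to the Monge--Amp\`ere equation]
The condition $2j<d-1$ has a familiar counterpart. A convex function of $n$ variables with Hessian determinant bounded below by a positive constant can agree with an affine function on a $j$-dimensional convex set only if $2j<n$. Examples going back to Pogorelov show that this is optimal, see Caffarelli \cite{Caf}. The scaling used above is the one behind this fact, with $n=d-1$.
\end{remark}

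\section{The threshold in Euclidean space}

If $L=K^*$ is shrunk homothetically in its projective model, then $K$ approaches a half-sphere. By \eqref{eq:chart} and \eqref{eq:Kubota}, the comparison of $E^s(K)$ with $E^s(C(\alpha_k(K)))$ turns into a Euclidean problem, which can be solved completely.

For a convex body $D\subset\R^d$, let $S(D)$ be its surface area and let $r_j(D)$ be the radius of the ball with the same $j$th intrinsic volume.

\begin{proposition}[Euclidean Entropy Inequality]
Let $1\leq j\leq d$. If $2j\geq d-1$, then every convex body $D\subset\R^d$ satisfies
\[
 \frac1{S(D)}\int_{\bd D}\log H^e\dint S\leq-(d-1)\log r_j(D),
\]
with equality if and only if $D$ is a ball. If $2j<d-1$, the left-hand side is unbounded above at given $r_j(D)$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the exponential of the left-hand side. Put $w_0=1$, $w_i=r_i(D)^i$ and $q=w_d/w_{d-1}$. The affine isoperimetric inequality states that
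\[
 \frac1{\omega_{d-1}}\int_{\bd D}(H^e)^{\frac1{d+1}}\dint S\leq w_d^{\frac{d-1}{d+1}},
\]
with equality only for ellipsoids, see \cite[Sec.~10.5]{Sch}. Together with Jensen's inequality it gives
\[
 \Gamma\leq\frac{w_d^{d-1}}{w_{d-1}^{d+1}}=\frac{q^{d-1}}{w_{d-1}^2}.
\]
By the Alexandrov--Fenchel inequalities, the sequence $w_0,\dots,w_d$ is log-concave. Hence $w_{d-1}\geq w_jq^{d-1-j}$ and $q\leq r_j(D)$. If $2j\geq d-1$, we conclude that
\[
 \Gamma\leq q^{2j-(d-1)}\,w_j^{-2}\leq r_j(D)^{-(d-1)}.
\]
Balls give equality. Conversely, equality forces $D$ to be an ellipsoid of constant curvature, and so a ball. For $2j<d-1$, use the ellipsoids of Section~6.
\end{proof}

\end{document}
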